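# Stable silting complexes for arbitrary groups and finite-dimensional Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, Kimura, Koshio, Kozakai, Minamoto and Mizuno matched the $G$-stable silting complexes over $\Lambda$ with the $(\operatorname{mod}G)$-stable ones over $\Lambda*G$. We extend their theorem to gradings by arbitrary groups and to actions of finite-dimensional Hopf algebras. In both settings, stability of a two-term silting complex turns out to be a linear condition on its $g$-vector cone. This removes the finiteness hypothesis from their surjectivity theorem for support $\tau$-tilting modules. It also shows that $\tau$-rigid modules lift to every Galois covering, and that simple connectedness is invariant under classical tilting. Finally, we prove their conjecture on Bridgeland stability conditions.

## 1. Introduction

Throughout, $k$ is a field, algebras are finite-dimensional, and modules are left modules. We write $\operatorname{mod}A$ for the finite-dimensional modules and $\operatorname{per}A=K^b(\operatorname{proj}A)$. The summands of finite, respectively arbitrary, direct sums of copies of $T$ form $\operatorname{add}T$, respectively $\operatorname{Add}T$.

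An object $T\in\operatorname{per}A$ is *presilting* if $\operatorname{Hom}(T,T[n])=0$ for $n>0$. It is *silting* if it also generates $\operatorname{per}A$ as a thick subcategory. Silting subcategories are defined in the same way and are assumed closed under finite sums and summands. We identify silting complexes, and support $\tau$-tilting modules, that have the same $\operatorname{add}$. A complex is *two-term* if it lies in degrees $-1,0$.

If $T_1,\dots,T_n$ are the distinct indecomposable summands of a silting complex $T$, its *open cone* is
$$C(T)=\sum_i\mathbb R_{>0}[T_i]\ \subset\ K(A):=K_0(\operatorname{per}A)\otimes\mathbb R .$$

### Previous results

Let a finite group $G$ act on $\Lambda$, and let $A=\Lambda*G$. The main theorem of [KKKMM, Theorem 1.1] unifies work of Zhang–Huang, Breaz–Marcus–Modoi and Koshio–Kozakai. It says that induction and restriction give poset isomorphisms between $G$-stable objects over $\Lambda$ and $(\operatorname{mod}G)$-stable objects over $A$. The objects may be support $\tau$-tilting modules, two-term silting complexes, silting complexes or tilting complexes. An equivalent form compares graded and ungraded objects over an algebra graded by a finite group.

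That paper also shows that all support $\tau$-tilting $A$-modules are stable in two cases:

- $kG$ is local;
- the action comes from a quiver, the vertex stabilizers have local group algebras, and there are only finitely many $G$-stable support $\tau$-tilting $\Lambda$-modules (see their Theorem 1.2).

It leaves open the extension to Hopf algebras (Appendix B). It also conjectures (§1.2) that the duality for stability conditions of Dell–Heng–Licata [DHL], which builds on [Po, MMS], holds when $\operatorname{char}k$ divides $|G|$.

For Galois coverings with torsion-free group, Paquette–Prasad–Wehlau [PPW] lift the support $\tau$-tilting pairs that are connected to $(A,0)$ or $(0,A)$ by mutations. For finitely generated free groups they lift all rigid modules. Motivated by $\tau$-rigid modules, they ask whether all modules with open orbit lift.

Assem, Marcos and de la Peña conjectured that tilting preserves simple connectedness; see [LM, Introduction]. This was known for classical tilting modules over representation-finite algebras, by Assem–Skowroński. Le Meur [LM] proved it for tilting modules connected to $A$ or $DA$ in the Hasse diagram of tilting modules.

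### New results

Let $G$ be **any group** and $A=\bigoplus_{g\in G}A_g$ a graded algebra. Let $\operatorname{per}^GA$ be the bounded homotopy category of finitely generated graded projective modules, and let $U$ forget the grading. A subcategory is *$G$-invariant* if it is closed under all degree shifts.

For a $kG$-module $X$ of any dimension and an $A$-module $M$, make $X\otimes M$ an $A$-module by
$$a(x\otimes m)=hx\otimes am\qquad(a\in A_h).$$
Call a silting complex $T$ *stable* if $X\otimes T\in\operatorname{Add}T$ for all $X$. Let $V\subset K(A)$ be the span of the classes $[Ae]$, where $e$ runs through the idempotents of $A_1$.

**Theorem A.**

1. The map $\mathcal S\mapsto\operatorname{add}U\mathcal S$ is a poset isomorphism from the $G$-invariant silting subcategories of $\operatorname{per}^GA$ onto the stable silting complexes over $A$. It restricts to isomorphisms on the two-term parts and on the tilting parts.
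2. A two-term silting complex $T$ is stable if and only if $C(T)\cap V\ne\emptyset$.
3. If every indecomposable projective $A$-module is gradable, then every two-term silting complex is stable and every $\tau$-rigid module is gradable.

For finite $G$, part (1) is the graded form of [KKKMM, Theorem 1.1]. Parts (2) and (3) go beyond that paper even for finite groups.

**Corollary B.** Let $k$ be algebraically closed, $A$ basic and connected, and $G$ any group.

1. For every Galois covering of $A$ with group $G$, every $\tau$-rigid $A$-module is the push-down of a finite-dimensional module.
2. Let $M$ be a basic tilting module of projective dimension at most one. Then $A$ has a connected Galois covering with group $G$ if and only if $\operatorname{End}_A(M)$ has one. In particular, $A$ is simply connected if and only if $\operatorname{End}_A(M)$ is.

As in [LM], a connected covering is required to be locally bounded, and *simply connected* means having no connected Galois covering with nontrivial group.

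Next let $H$ be **any finite-dimensional Hopf algebra**, $\Lambda$ a left $H$-module algebra, and $A=\Lambda\#H$. Write $F$ for induction and $R$ for restriction. Let $(B,K)$ stand for either $(A,H)$ or $(\Lambda,H^*)$. Then $B$ is a right $K$-comodule algebra. Hence $M\otimes X$ is a $B$-module whenever $M$ is a $B$-module and $X$ is a $K$-module.

Call a module or complex $M$ *stable* if $M\otimes X\in\operatorname{add}M$ for all $X\in\operatorname{mod}K$. For $H=kG$ and basic objects, these are the two notions of stability in [KKKMM]. In this setting, let $V\subset K(A)$ be the span of the classes $[FP]$ with $P\in\operatorname{proj}\Lambda$.

**Theorem C.**

1. The functors $F$ and $R$ induce inverse poset isomorphisms between the stable silting complexes over $\Lambda$ and over $A$. The same holds for tilting complexes, two-term silting complexes and support $\tau$-tilting modules, compatibly with taking zeroth cohomology.
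2. A two-term silting complex $T$ over $A$ is stable if and only if $C(T)\cap V\neq\emptyset$.
3. The following are equivalent: (i) all support $\tau$-tilting $A$-modules are stable; (ii) all indecomposable projective $A$-modules are stable; (iii) $V=K(A)$.

**Corollary D.** Let a finite group $G$ act on $\Lambda$. Induction gives a poset isomorphism
$$(\mathrm{s}\tau\text{-tilt}\,\Lambda)^G\cong \mathrm{s}\tau\text{-tilt}\,(\Lambda*G)$$
if and only if the number of simple $\Lambda*G$-modules equals the number of $G$-orbits of simple $\Lambda$-modules. If $\Lambda=kQ/I$ with $I$ admissible and the action comes from $Q$, this holds if and only if $k\operatorname{stab}(e)$ is local for every vertex $e$.

Thus, for the $\tau$-tilting bijection in [KKKMM, Theorem 1.2], the finiteness hypothesis is superfluous and the stabilizer hypothesis is necessary.

Finally, let $\operatorname{Stab}_K(B)$ be the space of locally finite stability conditions $(Z,\mathcal P)$ on $D^b(\operatorname{mod}B)$ such that
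$$\mathcal P(\phi)\otimes X\subset\mathcal P(\phi),\qquad Z(E\otimes X)=(\dim X)\,Z(E)$$
for all $\phi$, $E$ and $X\in\operatorname{mod}K$.

**Theorem E.** The map $(Z,\mathcal P)\mapsto(Z\circ R,\,R^{-1}\mathcal P)$ is a homeomorphism $\operatorname{Stab}_{H^*}(\Lambda)\to\operatorname{Stab}_H(\Lambda\#H)$. It is an isometry for Bridgeland's generalized metric.

The case $H=kG$ is the conjecture of [KKKMM, §1.2].

## 2. Standard facts

We use the following results.

**(S1)** The relation $\mathcal S\ge\mathcal S'$, defined by $\operatorname{Hom}(\mathcal S,\mathcal S'[n])=0$ for $n>0$, is a partial order on silting subcategories. If $T$ is silting and $T\oplus Y$ is presilting, then $Y\in\operatorname{add}T$ [AI, Theorems 2.11 and 2.18].

**(S2)** In a Krull–Schmidt triangulated category, the indecomposable objects of a silting subcategory give a basis of $K_0$ [AI, Theorem 2.27].

**(S3)** The map $T\mapsto \mathrm H^0T$ is a poset isomorphism from two-term silting complexes to support $\tau$-tilting modules. Every $\tau$-rigid module lies in some $\operatorname{add}\mathrm H^0T$. The classes
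$$\mathcal T_T=\{M:\operatorname{Hom}(T,M[1])=0\}=\operatorname{Fac}\mathrm H^0T,\qquad \mathcal F_T=\{M:\operatorname{Hom}(T,M)=0\}$$
form a torsion pair in $\operatorname{mod}A$. See [AIR], and [DIJ] for arbitrary fields.

If $T$ is two-term and $Y$ is a complex in degrees $\le0$, truncation gives
$$\operatorname{Hom}(T,Y[1])\cong\operatorname{Hom}(T,(\mathrm H^0Y)[1]).\tag{2.1}$$

We regard $\theta\in K(A)$ as an additive function on $\operatorname{mod}A$ through $[P](M)=\dim\operatorname{Hom}_A(P,M)$. The next lemma is well known; compare [Y, BST].

**Lemma 2.1.** Let $T$ be two-term silting and $\theta\in C(T)$. Then $\theta$ is positive on nonzero objects of $\mathcal T_T$ and negative on nonzero objects of $\mathcal F_T$. The torsion part $tM$ of $M\in\operatorname{mod}A$ is the unique submodule of $M$ on which $\theta$ is maximal.

*Proof.* We have $[T_i](M)=\dim\operatorname{Hom}(T_i,M)-\dim\operatorname{Hom}(T_i,M[1])$. Together with $\mathcal T_T\cap\mathcal F_T=0$, this gives the first assertion. For $L\subset M$,
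$$\theta(L)=\theta(tM)-\theta\big(tM/(L\cap tM)\big)+\theta\big((L+tM)/tM\big).$$
The last two modules lie in $\mathcal T_T$ and $\mathcal F_T$ respectively. So $\theta(L)\le\theta(tM)$, with equality only when both vanish. ∎

## 3. Arbitrary groups: proof of Theorem A

The degree shift is $M(g)_h=M_{hg}$. Let $S\in\operatorname{per}^GA$ and let $Y$ be any complex of graded modules. Decomposing maps into homogeneous components gives, in the homotopy categories,
$$\operatorname{Hom}(US,UY)=\bigoplus_{g}\operatorname{Hom}_{\rm gr}(S,Y(g))=\bigoplus_{g}\operatorname{Hom}_{\rm gr}(S(g),Y).\tag{3.1}$$

For a graded module $M$, the map $x\otimes m\mapsto gx\otimes m$, for $m\in M_g$, is a natural isomorphism
$$(UM)^{(\dim X)}\cong X\otimes UM.\tag{3.2}$$
In particular, $X\otimes-$ preserves projective modules.

For an ungraded module $M$, let $\widehat M$ be $kG\otimes M$ with the grading $\widehat M_g=g\otimes M$. If $N$ is a finite-dimensional graded module, there is a natural isomorphism
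$$\operatorname{Hom}_{\rm gr}(\widehat M,N)\cong\operatorname{Hom}_A(M,UN).\tag{3.3}$$
It sends $q$ to $m\mapsto\sum_gq(g\otimes m)$. Its inverse sends $f$ to $g\otimes m\mapsto f(m)_g$. By naturality, (3.2) and (3.3) pass to complexes and homotopy categories.

### 3.1. Lifting silting complexes

**Proposition 3.1.** For a silting complex $T$ over $A$, the following are equivalent:

- (a) $\operatorname{add}T=\operatorname{add}UW$ for some $W\in\operatorname{per}^GA$;
- (b) $T$ is stable;
- (c) $\operatorname{Hom}(T,kG\otimes T[n])=0$ for all $n>0$.

*Proof.* The implication (a)⇒(b) follows from (3.2), and (b)⇒(c) from the compactness of $T$. Assume (c), and take $T$ to be a minimal complex. We will find $W$ as a finite-dimensional summand of $\widehat T$.

*Step 1: the augmentation $\varepsilon:kG\otimes T\to T$ splits.* Every $kG$-module $X$ fits into an exact sequence $0\to X'\to kG^{(I)}\to X\to0$. By (c), this gives injections
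$$\operatorname{Hom}(T,X\otimes T[n])\hookrightarrow\operatorname{Hom}(T,X'\otimes T[n+1])\qquad(n>0).$$
Since $T$ is bounded, these groups vanish for large $n$, uniformly in $X$. By descending induction they vanish for all $n>0$.

Taking $X$ to be the augmentation ideal, we obtain a chain map $s:T\to kG\otimes T$ with $\varepsilon s$ homotopic to the identity. By minimality, $\varepsilon s$ is an automorphism of complexes. So we may assume $\varepsilon s=\mathrm{id}$.

*Step 2: construction of $W$.* Write $s(t)=\sum_g g\otimes s_g(t)$. The linear maps $s_g$ commute with the differential, vanish for $g$ outside a finite set $E$, and satisfy
$$\sum_gs_g=\mathrm{id},\qquad s_{hg}(at)=a\,s_g(t)\quad(a\in A_h).$$
Hence, for each $x\in G$, the formula
$$q_x(g\otimes t)=g\otimes s_{gx}(t)$$
defines a finite-rank endomorphism of the graded complex $\widehat T$. The finite sum $f=\sum_{x\in E^{-1}E}q_x$ is the identity on $\widehat T_g$ for each $g\in E$. It is therefore the identity on $s(T)$.

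Since $f$ has finite rank, Fitting's lemma gives $\widehat T=\operatorname{Im}f^r\oplus\operatorname{Ker}f^r$ for large $r$. Put $W=\operatorname{Im}f^r$. This is a finite-dimensional graded summand of $\widehat T$ containing $s(T)$. Its terms are projective as modules, hence as graded modules, so $W\in\operatorname{per}^GA$. The maps $s$ and $\varepsilon|_W$ make $T$ a summand of $UW$.

*Step 3: $UW$ is presilting.* Let $n>0$ and $g\in G$. The group $\operatorname{Hom}_{\rm gr}(W,W(g)[n])$ is a summand of
$$\operatorname{Hom}_{\rm gr}(\widehat T,W(g)[n])\cong\operatorname{Hom}(T,UW[n]),$$
where we used (3.3). This in turn is a summand of $\operatorname{Hom}(T,kG\otimes T[n])=0$. By (3.1), $UW$ is presilting, and (S1) gives (a). ∎

*Proof of Theorem A(1).* Let $\mathcal S$ be a $G$-invariant silting subcategory. Then $U\mathcal S$ is presilting by (3.1), and it generates $\operatorname{per}A$ because $A\in\operatorname{thick}\mathcal S$. By (S2), $\operatorname{add}U\mathcal S$ has finitely many indecomposable objects. It therefore equals $\operatorname{add}UW$ for some $W\in\mathcal S$, and $UW$ is stable by Proposition 3.1.

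For $G$-invariant $\mathcal S,\mathcal S'$ and any $n$, equation (3.1) gives
$$\operatorname{Hom}_{\rm gr}(\mathcal S,\mathcal S'[n])=0\iff\operatorname{Hom}(U\mathcal S,U\mathcal S'[n])=0 .$$
So the map is an order embedding, and it preserves and reflects the tilting property. It also preserves and reflects being two-term, since this means lying between the projectives and their shift by $[1]$.

For surjectivity, let $T$ be stable and choose $W$ as in Proposition 3.1(a). The subcategory $\mathcal S=\operatorname{add}\{W(g):g\in G\}$ is presilting by (3.1). Suppose a graded complex $Y$ satisfies $\operatorname{Hom}_{\rm gr}(W(g),Y[n])=0$ for all $g,n$. Then $\operatorname{Hom}(T,UY[n])=0$ for all $n$, so $Y$ is acyclic.

Thus the $W(g)$ are compact generators of the derived category of graded modules. The thick closure of a set of compact generators consists of all compact objects [Ke, Theorem 5.3]. Hence $\operatorname{thick}\mathcal S=\operatorname{per}^GA$, and $\mathcal S$ is silting. ∎

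### 3.2. The numerical criterion

The following lemma replaces averaging over $G$. Its proof is a variant of the Harder–Narasimhan construction, of the kind used in tensor product theorems for semistability.

**Lemma 3.2.** Let $X$ be any $kG$-module, $N\in\operatorname{mod}A$, and $L\subset X\otimes N$ a finite-dimensional submodule. There are submodules $N_u\subset N$, indexed by real numbers $u>0$, such that
$$\theta(L)=\int_0^\infty\theta(N_u)\,du\qquad\text{for all }\theta\in V.$$

*Proof.* For a vector subspace $Y\subset N$, put
$$\ell(Y)=\dim\big(L\cap(X\otimes Y)\big),\qquad f_u(Y)=\ell(Y)-u\dim Y.$$
Only finitely many pairs $(\ell(Y),\dim Y)$ occur. Among the subspaces maximizing $f_u$, choose one of largest dimension and call it $N_u$.

We first show that $Y=N_u$ is a submodule. Let $a\in A_h$ and set
$$Y'=\{y\in Y:ay\in Y\},\qquad Y''=Y+aY.$$
Multiplication by $a$ induces an isomorphism $Y/Y'\to Y''/Y$. On $X\otimes N$, the element $a$ acts as $h\otimes a$, and $h$ is invertible. So $a$ induces an injection $X\otimes(Y/Y')\to X\otimes(Y''/Y)$. Since $aL\subset L$, this restricts to an injection
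$$\frac{L\cap(X\otimes Y)}{L\cap(X\otimes Y')}\hookrightarrow\frac{L\cap(X\otimes Y'')}{L\cap(X\otimes Y)}.$$
Therefore
$$f_u(Y'')-f_u(Y)\ \ge\ f_u(Y)-f_u(Y')\ \ge\ 0.$$
The choice of $Y$ forces $Y''=Y$, so $aY\subset Y$.

Now let $e\in A_1$ be idempotent. It acts on $X\otimes N$ as $1\otimes e$ and preserves $L$. Hence $\ell(eN)=\dim eL$, and
$$f_u(Y_1\oplus Y_2)=f_u(Y_1)+f_u(Y_2)\qquad\text{for }Y_1\subset eN,\ Y_2\subset(1-e)N.$$
Since $N_u=eN_u\oplus(1-e)N_u$, the subspace $eN_u$ attains the maximum
$$m(u)=\max_{Y\subset eN}f_u(Y).$$
The function $m$ is a maximum of finitely many affine functions. So $m'(u)=-\dim eN_u$ for all but finitely many $u>0$. Also $m(0)=\dim eL$, and $m(u)=0$ for large $u$. Integration gives
$$\dim eL=\int_0^\infty\dim eN_u\,du .$$
This is the assertion for $\theta=[Ae]$, and these classes span $V$. ∎

*Proof of Theorem A(2).* The indecomposable graded projectives are shifts of modules $Ae$ with $e\in A_1$ idempotent. If $T$ is stable and $W$ is as in Proposition 3.1(a), it follows that $[UW]\in C(T)\cap V$.

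Conversely, let $\theta\in C(T)\cap V$. Let $\nu$ be the Nakayama functor, and put
$$M=\mathrm H^0T,\qquad N=\operatorname{Ker}(\nu T^{-1}\to\nu T^0).$$
Write $D=\operatorname{Hom}_k(-,k)$. The isomorphism $D\operatorname{Hom}_A(P,Y)\cong\operatorname{Hom}_A(Y,\nu P)$ holds for $P\in\operatorname{proj}A$ and every module $Y$, including infinite-dimensional ones. It gives
$$D\operatorname{Hom}(T,Y[1])\cong\operatorname{Hom}_A(Y,N).\tag{3.4}$$
Taking $Y=M$ shows that $N\in\mathcal F_T$.

We claim that $\operatorname{Hom}_A(M,X\otimes N)=0$ for every $kG$-module $X$. The image $L$ of such a map is a quotient of $M$, so $L\in\mathcal T_T$. All submodules of $N$ lie in $\mathcal F_T$, so Lemmas 2.1 and 3.2 give $\theta(L)\le0$. By Lemma 2.1, $L=0$.

Apply this to the module $X=k^G$ of all functions on $G$, with $(h\varphi)(g)=\varphi(h^{-1}g)$. Since $N$ is finite-dimensional, $k^G\otimes N$ is the space of all functions $G\to N$. There is an injection
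$$\operatorname{Hom}_A(kG\otimes M,N)\hookrightarrow\operatorname{Hom}_A(M,k^G\otimes N),\qquad f\mapsto\big(m\mapsto(g\mapsto f(g\otimes m))\big).$$
Hence its source vanishes. By (3.4) and (2.1), $\operatorname{Hom}(T,kG\otimes T[1])=0$. The higher groups vanish for degree reasons, so $T$ is stable by Proposition 3.1. ∎

### 3.3. Gradability of summands

A summand of a gradable object need not be gradable, so part (3) requires a further argument.

**Lemma 3.3.** Let $S,S'\in\operatorname{per}^GA$ be indecomposable. If $US$ and $US'$ have a common nonzero summand, then $S\cong S'(g)$ for some $g$.

*Proof.* By (3.1), $\Gamma=\operatorname{End}(US)$ is a finite-dimensional graded algebra, and $\Gamma_1=\operatorname{End}_{\rm gr}(S)$ is local. The composites $US\to US'\to US$ span a graded ideal $I$, which contains a nonzero idempotent.

By Wedderburn's theorem, a finite-dimensional algebra (without unit) spanned by nilpotent elements is nilpotent. So $I$ contains a homogeneous element $x$ that is not nilpotent. Since $\Gamma$ has finite support, the degree of $x$ has finite order. A power of $x$ is therefore a unit of $\Gamma_1$ lying in $I$.

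This unit is a sum of graded composites $S\to S'(g)\to S$. As $\Gamma_1$ is local, one of these composites is invertible. Thus $S$ is a summand of the indecomposable object $S'(g)$. ∎

*Proof of Theorem A(3).* By hypothesis, $U:K_0(\operatorname{per}^GA)\to K_0(\operatorname{per}A)$ is surjective. Hence $V=K(A)$, and every two-term silting complex $T$ is stable by (2).

By (1), write $\operatorname{add}T=\operatorname{add}U\mathcal S$. By (S2), the classes $[US]$, for $S\in\mathcal S$ indecomposable, generate the lattice $\bigoplus_i\mathbb Z[T_i]$. Their coordinates are nonnegative. By Lemma 3.3, any two of these classes are equal or have disjoint supports. Such vectors can generate the lattice only if they are exactly the basis vectors.

Thus each $T_i$ is isomorphic to some $US$, and $\mathrm H^0T_i$ is gradable. By (S3), every $\tau$-rigid module is a direct sum of modules of this form. ∎

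## 4. Coverings: proof of Corollary B

We recall the dictionary of [Gr, CM]. Galois coverings of $A$ with group $G$ correspond to $G$-gradings in which a complete set of primitive orthogonal idempotents $e_i$ has degree $1$. Up to passing to the opposite category, the covering has objects $(i,g)$ and morphism spaces $\operatorname{Hom}_{\rm gr}(Ae_i(g),Ae_j(h))$. Its modules are the graded $A$-modules, and push-down is $U$. Part (1) is therefore a case of Theorem A(3).

For (2), suppose the covering is connected. The minimal projective resolution of $M$ is a two-term tilting complex $T=\bigoplus_iT_i$. By §3.3, $T_i\cong US_i$, where the objects $S_i(g)$ additively generate a tilting subcategory of $\operatorname{per}^GA$.

Following [LM, §2], let $\mathcal C$ have objects $(i,g)$ and morphism spaces $\operatorname{Hom}_{\rm gr}(S_i(g),S_j(h))$. By (3.1), it is a Galois covering of $\operatorname{End}_A(M)$ with group $G$.

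*The category $\mathcal C$ is locally bounded.* Its endomorphism rings are local, and the finiteness conditions follow from (3.1). Since $M$ is basic, it remains to exclude $S_i(g)\cong S_i$ for $g\ne1$.

The original covering is locally bounded, so $G$ acts freely on the basis $\{[Ae_j(h)]\}$ of $K_0(\operatorname{per}^GA)$. If $S_i(g)\cong S_i$, then the coordinates of the nonzero class $[S_i]$ are constant on $\langle g\rangle$-orbits. So $g$ has finite order $r$, and $[T_i]=U[S_i]$ is divisible by $r$. By (S2), $r=1$.

*The category $\mathcal C$ is connected.* Otherwise the $S_i(g)$ split into two nonempty families with no morphisms between them. These objects generate $\operatorname{per}^GA$ and have no morphisms of nonzero cohomological degree. So $\operatorname{per}^GA$ is a product of two nonzero triangulated categories. Each indecomposable graded projective lies in one factor. Both factors occur, since the projectives generate. This contradicts the connectedness of the original covering.

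The converse follows by symmetry. By the Brenner–Butler theorem, $M$ is a basic tilting $\operatorname{End}_A(M)$-module of projective dimension at most one, with endomorphism algebra $A$. ∎

## 5. Hopf algebras: proofs of Theorem C and Corollary D

Put $d=\dim H$, and write $\Phi=-\otimes K$ on $B$-modules. We use Sweedler notation. The Larson–Sweedler theorem [LS] provides two facts:

- the antipode $S$ is bijective;
- there is $\lambda\in H^*$ such that $h_1\lambda(h_2)=\lambda(h)1$ and the form $(h,h')\mapsto\lambda(hh')$ is nondegenerate.

**Lemma 5.1.** The functors $F$ and $R$ are exact, faithful, and adjoint to each other on both sides. There are natural isomorphisms

- (a) $FR\cong-\otimes H$ and $RF\cong-\otimes H^*$;
- (b) $(\Phi M)\otimes X\cong(\Phi M)^{\dim X}\cong\Phi(M\otimes X)$ for $X\in\operatorname{mod}K$;
- (c) $RFR\cong R^d$ and $FRF\cong F^d$.

Here exponents denote direct sums.

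*Proof.* Since $S$ is bijective, multiplication $H\otimes\Lambda\to A$ is bijective. So $FM=H\otimes M$ as a vector space, and both functors are exact and faithful.

The map $E:A\to\Lambda$, $r\#h\mapsto\lambda(h)r$, is a $\Lambda$-bimodule map. It defines a natural $A$-linear map
$$FM\to\operatorname{Hom}_\Lambda(A,M)=\operatorname{Hom}_k(H,M),\qquad a\otimes m\mapsto\big(b\mapsto E(ba)m\big).$$
This sends $h\otimes m$ to $h'\mapsto\lambda(h'h)m$, so it is bijective. Thus $F$ is right adjoint as well as left adjoint to $R$.

(a) The action of $\Lambda$ on $\operatorname{Hom}_k(H,M)$ is $(rf)(h)=(h_1\cdot r)f(h_2)$. This is its action on $M\otimes H^*$. The map
$$FRN\to N\otimes H,\qquad h\otimes n\mapsto h_1n\otimes h_2,$$
is $A$-linear, with inverse $n\otimes h\mapsto h_2\otimes S^{-1}(h_1)n$.

(b) The $K$-modules $K\otimes X$ and $X\otimes K$ are free of rank $\dim X$.

(c) The algebra $\Lambda$ acts only on the first factor of $N\otimes H$, which gives $RFR\cong R^d$. Let $H_0$ be the underlying vector space of $H$. The map
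$$F(M\otimes H_0)\to FM\otimes H,\qquad h\otimes m\otimes x\mapsto h_1\otimes m\otimes h_2x,$$
is $A$-linear, with inverse $h\otimes m\otimes x\mapsto h_1\otimes m\otimes S(h_2)x$. This gives $FRF\cong F^d$. ∎

These statements pass to derived categories. Note that $F\Lambda=A$ and $RA\cong\Lambda^d$. Consequently $\Phi$ is self-adjoint, $\Phi B\cong B^d$, and $\Phi\Phi M\cong(\Phi M)^d$.

**Lemma 5.2.** For a silting complex $T$ over $B$, the following are equivalent:

- (a) $T$ is stable;
- (b) $\operatorname{Hom}(T,\Phi T[n])=0$ for $n>0$;
- (c) $\operatorname{add}\Phi T=\operatorname{add}T$.

If $T$ is two-term, they are also equivalent to each of:

- (d) $\mathrm H^0T$ is stable;
- (e) $\Phi \mathrm H^0T\in\mathcal T_T$.

*Proof.* Clearly (a) implies (b), and Lemma 5.1(b) shows that (c) implies (a).

Assume (b). Self-adjointness and $\Phi\Phi T\cong(\Phi T)^d$ show that $T\oplus\Phi T$ is presilting. Moreover $\Phi T$ generates $\operatorname{per}B$, since $B^d\cong\Phi B\in\operatorname{thick}\Phi T$. Applying (S1) to both $T$ and $\Phi T$ gives (c).

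In the two-term case, (a)⇒(d)⇒(e) is clear, and (e)⇒(b) follows from (2.1). ∎

*Proof of Theorem C(1).* With these lemmas, the adjunction argument of [KKKMM] applies. Let $J$ be $F$ or $R$, and let $T,T'$ be stable silting complexes in its domain. We have
$$\operatorname{Hom}(JT,JT'[n])\cong\operatorname{Hom}(T,\Phi T'[n]).$$
By Lemma 5.2(c), this vanishes exactly when $\operatorname{Hom}(T,T'[n])$ does. Since $J$ sends the regular module to a nonzero free module, $JT$ generates.

Hence $JT$ is silting, and $J$ preserves the order and the tilting property. It also preserves two-term complexes. By Lemma 5.1(c), $\Phi JT\cong(JT)^d$, so $JT$ is stable. The two maps are mutually inverse by Lemma 5.2(c).

The assertion for support $\tau$-tilting modules follows from (S3), Lemma 5.2(d) and the exactness of $J$. ∎

*Proof of Theorem C(2).* If $T$ is stable, then $[FRT]\in C(T)\cap V$ by Lemma 5.2(c).

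Conversely, let $\theta\in C(T)\cap V$. We have $[FP](N)=\dim\operatorname{Hom}_\Lambda(P,RN)$ and $R\Phi N\cong(RN)^d$. Therefore $\theta(\Phi N)=d\,\theta(N)$ for all $N\in\operatorname{mod}A$.

Let $N\in\mathcal F_T$ and put $L=t(\Phi N)$. Since $\Phi\Phi N\cong(\Phi N)^d$, its torsion part is isomorphic to $L^d$. The submodule $\Phi L\subset\Phi\Phi N$ thus satisfies
$$\theta(\Phi L)=d\,\theta(L)=\theta\big(t(\Phi\Phi N)\big).$$
By the uniqueness in Lemma 2.1, $\Phi L=t(\Phi\Phi N)$, so $\Phi L\in\mathcal T_T$. It follows that
$$\operatorname{Hom}(L,\Phi N)\cong\operatorname{Hom}(\Phi L,N)=0,$$
and hence $L=0$.

So $\Phi$ preserves $\mathcal F_T$. By self-adjointness it preserves $\mathcal T_T$, and Lemma 5.2(e) shows that $T$ is stable. ∎

*Proof of Theorem C(3).* (i)⇒(ii). Let $P=Ae$ be indecomposable projective. Let $T$ be the two-term silting complex of the support $\tau$-tilting pair $(A/AeA,P)$. Its only indecomposable summand with zero $\mathrm H^0$ is $P[1]$. By Lemma 5.2, $T$ is stable, so $(P\otimes X)[1]\in\operatorname{add}T$. Hence $P\otimes X\in\operatorname{add}P$.

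(ii)⇒(iii). For indecomposable projective $P$, stability gives $FRP\cong P\otimes H\cong P^d$. So $[P]\in V$.

(iii)⇒(i). This follows from part (2) and Lemma 5.2. ∎

*Proof of Corollary D.* Take $H=kG$. By Theorem C, induction is bijective exactly when $V=K(A)$.

For indecomposable projective $\Lambda$-modules $P$, we have $F({}_gP)\cong FP$ and $RFP\cong\bigoplus_g{}_gP$. Thus the modules induced from different orbits have no common summand. So $\dim V$ is the number of orbits, which proves the first assertion.

It also follows that $V=K(A)$ exactly when each $FP$ has only one isomorphism class of indecomposable summands. In the quiver case, $F(\Lambda e)=Ae$. The quotient of $eAe$ by the nilpotent ideal $e(\operatorname{rad}\Lambda*G)e$ is $k\operatorname{stab}(e)$. So the condition says that $k\operatorname{stab}(e)$ has only one simple module. That module is the trivial one, so this is equivalent to $k\operatorname{stab}(e)$ being local. ∎

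## 6. Stability conditions: proof of Theorem E

We use Polishchuk's method of inducing t-structures through unbounded derived categories [Po]; see also [MMS].

For a set $\mathcal X$ of objects in $D(B)=D(\operatorname{Mod}B)$, let $\langle\mathcal X\rangle$ be its closure under $[1]$, extensions and coproducts. By [AJS, Proposition 3.2], this is the aisle of a t-structure. That is, each $E$ has a triangle $E'\to E\to E''\to E'[1]$, unique up to isomorphism, with $E'\in\langle\mathcal X\rangle$ and $E''\in\langle\mathcal X\rangle^\perp$. Here $\perp$ denotes the right Hom-orthogonal. If $\mathcal X[1]\subset\mathcal X$, then $\langle\mathcal X\rangle^\perp=\mathcal X^\perp$.

Let $J:D(B)\to D(B')$ be one of $F,R$, and let $J'$ be the other. The functor $J$ preserves coproducts and kills no nonzero object. Also, $JE$ has finite-dimensional total cohomology if and only if $E$ does.

**Lemma 6.1.** Let $\sigma=(Z,\mathcal P)\in\operatorname{Stab}_{K'}(B')$ and put $\mathcal Q(\phi)=\{E:JE\in\mathcal P(\phi)\}$. Then $J^*\sigma:=(Z\circ J,\mathcal Q)$ lies in $\operatorname{Stab}_K(B)$, and $J$ preserves Harder–Narasimhan filtrations.

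*Proof.* Fix $\phi$, and set
$$\mathcal U'=\langle\mathcal P(\ge\phi)\rangle,\qquad\mathcal U=\langle J'\mathcal P(\ge\phi)\rangle.$$
Since $JJ'\cong\Phi$ preserves $\mathcal P$, we have $J\mathcal U\subset\mathcal U'$. Adjunction gives $J(\mathcal U^\perp)\subset\mathcal U'^\perp$. So $J$ sends the truncation triangle $E'\to E\to E''$ for $\mathcal U$ to the truncation triangle for $\mathcal U'$. Moreover $\mathcal P(<\phi)\subset\mathcal U'^\perp$. For $E\in D^b(\operatorname{mod}B)$, uniqueness of truncations therefore gives
$$JE'\in\mathcal P(\ge\phi),\qquad JE''\in\mathcal P(<\phi).$$
In particular, $E'$ and $E''$ lie in $D^b(\operatorname{mod}B)$.

If $E\in\mathcal Q(\phi)$, then $JE''=0$, so $E\in\mathcal U$. If $E\in\mathcal Q(\psi)$ with $\psi<\phi$, then $JE'=0$, so $E\in\mathcal U^\perp$. Hence $\operatorname{Hom}(\mathcal Q(\phi),\mathcal Q(\psi))=0$ for $\phi>\psi$.

For general $E\neq0$, take $\phi$ to be the largest phase of $JE$. Then $E'\in\mathcal Q(\phi)$, and $JE''$ has one fewer Harder–Narasimhan factor than $JE$. Induction and the octahedral axiom give a Harder–Narasimhan filtration of $E$ that $J$ sends to that of $JE$. The shift and central charge axioms are immediate.

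For an interval $I$ of length less than one, the strict exact sequences in $\mathcal Q(I)$ are the triangles with all terms in $\mathcal Q(I)$ [Br, Lemma 4.3]. The functor $J$ sends these to strict exact sequences in $\mathcal P(I)$ and kills no nonzero object. So local finiteness passes from $\mathcal P$ to $\mathcal Q$.

Finally, Lemma 5.1 gives
$$J(E\otimes X)^d\cong J\Phi(E\otimes X)\cong(JE)^{d\dim X}.$$
Since $\mathcal P(\phi)$ is closed under summands, both equivariance conditions follow. ∎

*Proof of Theorem E.* The central charge of $J'^*J^*\sigma$ is $Z\circ\Phi=dZ$. Its slicing contains $\mathcal P$, and hence equals $\mathcal P$ by uniqueness of Harder–Narasimhan filtrations. So $R^*$ and $F^*$ are mutually inverse up to multiplying central charges by $d$.

By [Br, Proposition 8.1], the topology is induced by the generalized metric
$$\sup_{E\ne0}\max\left\{|\phi^+_\sigma(E)-\phi^+_{\sigma'}(E)|,\ |\phi^-_\sigma(E)-\phi^-_{\sigma'}(E)|,\ \left|\log\frac{m_\sigma(E)}{m_{\sigma'}(E)}\right|\right\},$$
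where $\phi^\pm$ are the extreme phases and $m$ is the mass. By Lemma 6.1, the phases and mass of $E$ for $J^*\sigma$ are those of $JE$ for $\sigma$. Thus neither $R^*$ nor $F^*$ increases distances. Their composites are rescalings, which are isometries. Hence both maps are isometries. ∎

## 7. Two hypotheses that cannot be dropped

**The numerical criterion needs two-term complexes.** Dugas [Du] constructs an algebra with an involution fixing every vertex, and a tilting complex that is not invariant under the involution; see also [AD]. When $\operatorname{char}k\ne2$, the eigenspaces define a $\mathbb Z/2$-grading with $V=K(A)$. Tensoring with the sign representation is twisting by the involution, so this tilting complex is not stable.

**"$\tau$-rigid" cannot be weakened to "rigid" in Corollary B(1).** Let $\Sigma$ be a finite connected simplicial complex with $\pi_1(\Sigma)\ne1$ and $H^1(\Sigma;k)=0$. Let $A$ be the incidence algebra of its face poset, and let $M$ be the constant representation with value $k$. Then $\operatorname{Ext}^1_A(M,M)\cong H^1(\Sigma;k)=0$.

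The universal cover of $\Sigma$ gives a Galois covering of $A$. A module pushing down to $M$ would select one lift of each face, compatibly with incidence. This would be a section of the universal cover, which does not exist.

For $\operatorname{char}k\ne2$, one can take $\Sigma$ to be a triangulation of the flat Hantzsche–Wendt manifold. Its fundamental group is torsion-free and its first homology is $(\mathbb Z/4)^2$. Since rigid modules have open orbits, the question of [PPW] has a negative answer for general modules with open orbit, and a positive answer for all $\tau$-rigid modules.
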